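\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cX}{\mathcal{X}}

\title[Divide, shadow and ribbon graph]{A'Campo's divide, Turaev's shadow \\ and a ribbon graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishikawa and Naoe attached a shadowed polyhedron to every admissible divide and
showed that it carries the Lefschetz fibration of the divide. We give a short
proof of their theorem. Both fibers are thickenings of one graph, with the same
cyclic order at every vertex, and in both the vanishing cycles are the boundaries
of the faces of that graph.
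\end{abstract}

\maketitle

\section{Introduction}

A divide is a generic system of immersed intervals and circles on a surface.
Such curves first appeared as real morsifications of plane curve
singularities~\cite{AC75,GZ74}. A'Campo~\cite{AC98,AC99} showed that every
connected divide in the disk gives a fibered link, and that for a morsification
one recovers the Milnor fibration. More generally, by Ishikawa~\cite{Ish04}, an
admissible divide $P$ on a compact orientable surface $S$ determines a Lefschetz
fibration on a $4$-dimensional thickening of $S$. It is built from a Morse
function $f$ with zero set $P$, as recalled in Section~\ref{sec:divide}.

Turaev's shadows~\cite{Tur94} encode $4$-manifolds by $2$-dimensional polyhedra
whose internal regions carry half-integers, called gleams. Ishikawa and
Naoe~\cite{IN18} associated with $P$ the following shadowed polyhedron
$(X_P,\gl_P)$.
\begin{itemize}
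\item[1.] Replace $P$ by two parallel copies, joined by a cap near each endpoint.
\item[2.] Let the copies cross once at the middle of every edge whose two ends
are double points. Call the resulting curve $P_2$.
\item[3.] For each immersed circle of $P_2$, glue an annulus to $S$ along that
circle, using one of its two boundary components. This gives $X_P$.
\end{itemize}
The curve $P_2$ cuts $S$ into a \emph{square} at each double point, two
\emph{triangles} along each edge in Step~2, a \emph{bigon} along each edge
leading to an endpoint, a smaller copy of each inside region of $P$, and
\emph{outer regions} containing $\partial S$. See Figure~\ref{fig}.
\begin{itemize}
\item[4.] The gleam $\gl_P$ is $\frac12$ on triangles, $0$ on bigons, and $-1$ on
squares and inside regions.
\end{itemize}
If $P$ is an embedded circle, no crossing is made, and the strip between the two
copies has gleam $0$.

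\begin{definition}[\cite{IN18}]
An \emph{LF-structure} $(X';D_1,\dots,D_m)$ on a shadowed polyhedron $(X,\gl)$
consists of a subpolyhedron and an ordered list of its disk regions, subject to
these conditions:
\begin{itemize}
\item[(i)] $X$ collapses onto $X'$, which inherits the gleam;
\item[(ii)] distinct curves $\partial D_k$ meet at true vertices only;
\item[(iii)] $\Sigma=X'\setminus\bigcup_k D_k$ is a compact orientable surface;
\item[(iv)] for some orientation of $\Sigma$, the gleam of each internal region
of $X'$ in $\Sigma$ is the sum of the contributions of its corners. Walking along
the boundary with the region on the left, a corner at which we pass from
$\partial D_k$ to $\partial D_j$ contributes $\frac12$ if $j<k$ and $-\frac12$ if
$j>k$;
\item[(v)] every $D_k$ has gleam $-1$.
\end{itemize}
Its \emph{Lefschetz fibration} is the one with fiber $\Sigma$ and ordered
vanishing cycles $\partial D_1,\dots,\partial D_m$.
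\end{definition}

Let $X_P'$ be $X_P$ without its outer regions. Let $D_1,\dots,D_m$ list first the
inside regions where $f>0$, then the squares, and then the inside regions where
$f<0$. Put $\cX_P=(X_P';D_1,\dots,D_m)$. We orient $\Sigma$ as in
Lemma~\ref{lem:shadow}. This is the orientation used in~\cite{IN18}, and (iv)
forces it as soon as some triangle is internal in $X_P'$. Our purpose is to
reprove the main theorem of that paper.

\begin{theorem}[Ishikawa--Naoe]\label{thm:main}
For every admissible divide $P$, the tuple $\cX_P$ is an LF-structure on
$(X_P,\gl_P)$, and its Lefschetz fibration is isomorphic to the Lefschetz
fibration of $P$.
\end{theorem}

The proof in~\cite{IN18}, which is the only one we know, is $4$-dimensional. It
first computes the gleams of the shadow of an arbitrary oriented divide. It then
deforms a non-simple polyhedron containing the singular fiber into $X_P$, and
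isotopes a regular fiber onto $\Sigma$ by comparing annuli in a $4$-ball at each
double point. The order of the cycles is taken from the known monodromy of a
divide.

We need none of these steps. Replacing each double point of $P$ by a small circle
gives a graph $G$, with three angles $-$, $0$, $+$ at each trivalent vertex. We
show that each of the two fibers is the thickening of $G$ in which these angles
always occur in this cyclic order. For $\Sigma$ this is read off from $P_2$, and
it also yields the gleam $\frac12$. For the divide it comes from drawing a circle
and four rays on the curve $zw=t$. Letting $t$ run over a half circle then
exhibits the vanishing cycles.

The model of the fiber by ``roundabouts'' is due to A'Campo~\cite{AC98,AC99}.
Lemma~\ref{lem:divide} is a form of it, which we prove rather than quote.
\"Ozba\u{g}c\i~\cite{Ozb18} used that model to identify two Lefschetz fibrations
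by matching fibers and cycles, and our strategy is the same. The graph $G$ is
essentially the plabic graph of a divide in~\cite{FPST22}, and its thickening is
a conjugate surface in the sense of~\cite{GK13}. What we add is the short
derivation of the model and the observation that one cyclic order accounts for
both fibers and for the gleams. We do not discuss the further results
of~\cite{IN18} on oriented and free divides.

\section{Preliminaries}

Lefschetz fibrations have a disk as base, and their fibers are compact, connected
and oriented, with nonempty boundary. An isomorphism is a pair of
orientation-preserving diffeomorphisms, of total spaces and of bases, commuting
with the projections. Critical points in a common fiber are tacitly separated by
a small perturbation. Their vanishing cycles are disjoint, so their order does
not matter. We use the following standard fact.

\begin{theorem}[{\cite{Kas80}, \cite[\S8.2]{GS99}}]\label{thm:kas}
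Let $C_1,\dots,C_m\subset\Sigma$ be the vanishing cycles of a Lefschetz fibration
along disjoint paths from a base point, numbered counterclockwise. Then the
fibration is obtained from $\Sigma\times D^2$ by attaching $2$-handles along the
curves $C_k\times\{e^{i\theta_k}\}$, where $0<\theta_1<\dots<\theta_m<2\pi$, with
framing $-1$ relative to the fiber. In particular, the oriented surface $\Sigma$
and the ordered isotopy classes of the $C_k$ determine the fibration up to
isomorphism.
\end{theorem}

\subsection{A'Campo's divide}\label{sec:divide}

A \emph{divide} $P\subset S$ is the image of a generic immersion of finitely many
intervals and circles, with the intervals ending transversely on $\partial S$. A
component of $S\setminus P$ is an \emph{outside region} if it meets $\partial S$,
and an \emph{inside region} otherwise. We use the following properties of an
\emph{admissible} divide, and no others.
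\begin{itemize}
\item[(A1)] $P$ is connected and its inside regions are disks.
\item[(A2)] $P=f^{-1}(0)$ for a Morse function $f$ on $S$ whose critical points
on $P$ are the double points, and which has exactly one critical point in each
inside region.
\item[(A3)] Each outside region is a disk meeting $\partial S$ in one arc, or an
annulus between $P$ and a component of $\partial S$.
\end{itemize}
Property (A2) and the words ``in one arc'' are not in the list of conditions
in~\cite{IN18}, but both are used there; compare~\cite[\S4]{AC98}. The former is
needed to define the fibration of $P$, and the latter to collapse $X_P$ onto
$X_P'$. We call a region \emph{positive} or \emph{negative} according to the sign
of $f$ on it.

Let $N\subset TS$ be a small disk bundle, rounded near $\partial S$. Around each
double point fix a chart with $f=x_1x_2$. Let $\chi\colon S\to[0,1]$ be a smooth
function supported in the charts and equal to $1$ near the double points. Put
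\[
F(x,u)=f(x)+i\,df_x(u)-\tfrac12\chi(x)H_f(u,u),\qquad M_t=N\cap F^{-1}(t),
\]
where the Hessian $H_f$ is computed in the charts. In the coordinates
$z=x_1+iu_1$ and $w=x_2+iu_2$ this reads
\begin{equation}\label{eq:F}
F=zw+(1-\chi(x))\,u_1u_2 .
\end{equation}
We give $N$ the complex orientation of $(z,w)$, which is that of the cotangent
bundle.

The fiber $M_0$ consists of the vectors in $N$ tangent to $P$. Outside the charts
this is clear. In a chart, $F=-u_1u_2$ over $x=0$. Over $x\ne0$, the equation
$\operatorname{Im}F=0$ gives $u=\mu(x_1,-x_2)$ with $\mu$ real, and then
$F=(1+\chi\mu^2)x_1x_2$.

Let $\Delta=\{|t|\le\eta\}$ with $\eta>0$ small. Over $\Delta$ the map $F|_N$ is
a Lefschetz fibration, whose critical points are the double points. Each inside
region $R$ contains a circle $\lambda_R=R\cap f^{-1}(\pm\eta)$, which we regard
as lying in the zero section and hence in $M_{\pm\eta}$. The \emph{Lefschetz
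fibration of $P$} is the extension obtained by attaching a $2$-handle along each
$\lambda_R$, with framing $-1$ relative to the fiber. Its total space is $N$;
see~\cite{Ish04} and~\cite[\S2.1]{IN18}.

Take $-i\eta$ as base point. The quarter circle to $\eta$, the radius to $0$ and
the quarter circle to $-\eta$ leave this point in counterclockwise order. So the
ordered vanishing cycles in $M_{-i\eta}$ are
\begin{itemize}
\item[(a)] the $\lambda_R$ with $R$ positive, carried along the first path;
\item[(b)] the cycles that shrink to the double points along the second;
\item[(c)] the $\lambda_R$ with $R$ negative, carried along the third.
\end{itemize}

For a recent account of divides see~\cite{AP25}. When $S$ is closed, the open
book on $\partial N$ is compared with those of Giroux and Birkhoff
in~\cite{DO21}.

\subsection{Turaev's shadow}

A \emph{simple polyhedron} is a compact space locally homeomorphic to an open
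subset of the cone over the $1$-skeleton of a tetrahedron. Cone points are its
\emph{true vertices}, and the components of its nonsingular part are its
\emph{regions}. A region is \emph{internal} if it misses the boundary. A
\emph{shadow} of a compact oriented $4$-manifold $W$ is a proper, locally flat
simple polyhedron $X$ onto which $W$ collapses. The \emph{gleam} of an internal
region is the Euler number of its normal bundle, relative to the normal line
that the adjacent sheets determine along its boundary. Turaev~\cite{Tur94} proved
that $(X,\gl)$ determines $W$.

We recall why the fibration of an LF-structure lives on this $4$-manifold. This
also fixes the signs in (iv), which are given by a figure in~\cite{IN18}. Take
$C_k=\partial D_k$ in Theorem~\ref{thm:kas}. The total space collapses onto a
copy of $X'$, made of $\Sigma\times\{0\}$ and the radially extended cores of the
handles. These disks have gleam $-1$. For a region in $\Sigma$, the normal line
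along $C_k$ is $\mathbb{R}e^{i\theta_k}$, except near a true vertex, where the
two disks are turned until they are opposite. On passing from $C_k$ to $C_j$ the
line therefore turns by $\theta_j-\theta_k\pm\pi$, with the plus sign exactly
when $j<k$. The $\theta$'s cancel around the boundary, and dividing by $2\pi$
gives (iv).

Shadows of divides are studied further in~\cite{IKN21,Fur25}. Related polyhedra
appear as Lagrangian skeleta in~\cite{Cas20}.

\section{From divide to ribbon graph}

We define the graph $G$, recognize the two fibers as thickenings of it, and
deduce Theorem~\ref{thm:main}. Until that last step we assume that $P$ has a
double point.

Put $r=\sqrt\eta$. In each chart, replace the part of $P$ inside the circle
$x_1^2+x_2^2=r^2$ by this circle, called a \emph{roundabout}. Then delete the
edges leading to endpoints. The result is the graph $G\subset S$. It has four
vertices on each roundabout, one for each half-edge of $P$ at the double point,
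and they have valence $3$ or $2$.

At a trivalent vertex, any two of the three edges form an \emph{angle}. Label it
$0$ if both edges are on the roundabout, and otherwise by the sign of the region
between them. Thus each of $-$, $0$, $+$ occurs once. Every double point and
every inside region gives a face of $G$, whose boundary we call a \emph{face
cycle}. Face cycles are simple closed curves, because all angles of such a face
have the same label.

\begin{definition}
A \emph{standard thickening} of $G$ is a compact oriented surface which is a
regular neighborhood of a copy of $G$, and in which the angles at every trivalent
vertex occur counterclockwise in the order $-,0,+$.
\end{definition}

An oriented surface neighborhood of a graph is determined by the cyclic orders at
the vertices. Hence any two standard thickenings are related by an
orientation-preserving diffeomorphism that matches their face cycles.

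\begin{figure}[htbp]
\begin{tikzpicture}[scale=0.85]
\foreach \a in {0,90,180,270}{
 \begin{scope}[rotate=\a]
 \fill[black!15] (0.5,0.5)--(2,0)--(0.5,-0.5)--cycle;
 \fill[black!15] (2,0)--(2.4,0.13)--(2.4,-0.13)--cycle;
 \draw (2.4,-0.13)--(0.5,0.5)--(-0.5,0.5)--(-2.4,-0.13);
 \draw[very thick] (0.5,0.5)--(1,0)--(0.5,-0.5) (1,0)--(2.4,0);
 \end{scope}}
\node at (0,0) {$0$};
\node at (1.2,1.2) {$+$};  \node at (-1.2,-1.2) {$+$};
\node at (-1.2,1.2) {$-$}; \node at (1.2,-1.2) {$-$};
\begin{scope}[xshift=6.5cm]
 \draw (0,0) circle (2.1); \draw (0,0) circle (0.45);
 \draw[very thick] (0,0) circle (1.15);
 \draw[very thick] (1.15,0)--(2.1,0) (-1.15,0)--(-2.1,0)
   (0,1.15)--(0,0.45) (0,-1.15)--(0,-0.45);
 \node at (1.45,0.35) {$-$}; \node at (1.45,-0.35) {$+$};
 \node at (0.88,0) {$0$};    \node at (-1.1,1.1) {$K$};
\end{scope}
\end{tikzpicture}
\caption{The graph $G$ (bold) near a double point. Left: in $S$, with $P_2$ and
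the shaded triangles. Right: in the fiber $zw=-i\eta$, drawn in the $z$-plane.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:shadow}
The space $\Sigma=X_P'\setminus\bigcup_kD_k$, suitably oriented, is a standard
thickening of $G$ in which each $\partial D_k$ is isotopic to the corresponding
face cycle. With this orientation, $\cX_P$ is an LF-structure.
\end{lemma}

\begin{proof}
Shade the triangles and bigons, so that $\Sigma$ is the union of the shaded
regions and the annuli. Each edge of $P_2$ is shaded on exactly one side. At a
crossing, two opposite quadrants are shaded, and they close up with the two
annulus sheets to form a disk. So $\Sigma$ is a surface.

We may draw $G$ by placing a vertex in each shaded region and joining it to the
corners of that region. Then $\Sigma$ collapses along the annuli onto the shaded
regions, and these collapse onto $G$. Pushing each side on $\partial D_k$ across
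its shaded region onto $G$ moves $\partial D_k$ to its face cycle.

Orient $S$. For each shaded region, look along its half-edge of $P$ away from the
double point. Give the region the orientation of $S$ if the negative region is on
the left, and the opposite orientation otherwise. The angles in every triangle
are then $-,0,+$ counterclockwise. Two shaded regions meeting at a crossing
receive opposite orientations, since their half-edges are either the halves of
one edge or neighbors at a double point. Along a strand of $P_2$ the shaded side
also changes at every crossing. Hence the shaded regions induce a consistent
direction on each circle of $P_2$, and the orientation extends over the annuli.
This proves the first assertion and (iii).

By (A3) the outer regions are collars of $\partial S$, which gives (i). The two
unshaded quadrants at a crossing have different labels, so the $\partial D_k$ are
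simple and meet only at true vertices. This is (ii), and (v) holds by definition.
In $X_P'$, a shaded region next to an outer region has merged with an annulus and
is not internal. This applies to every bigon. So an internal region in $\Sigma$
is a triangle whose sides lie, counterclockwise, on a negative region, a square
and a positive region. The index $k$ falls twice and rises once. The corners
therefore contribute $\frac12+\frac12-\frac12=\frac12$, which proves (iv).
\end{proof}

\begin{lemma}\label{lem:divide}
The fiber $M_{-i\eta}$ is a standard thickening of $G$ in which the vanishing
cycles {\rm(a)--(c)} are isotopic to the corresponding face cycles.
\end{lemma}

\begin{proof}
For $t=a+ib\in\Delta$ we lift to $M_t$ the edges of $G$ that lie on $P$. In a
chart the lift is
\begin{equation}\label{eq:legs}
(s,0)\mapsto(z,w)=(s,t/s),\qquad (0,s)\mapsto(z,w)=(t/s,s)\qquad(|s|\ge r).
\end{equation}
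These points lie in $M_t$ by~\eqref{eq:F}, since $u_1u_2=0$ at them. Outside the
charts, $F=f+i\,df$. Choose a vector field $\xi$ near the edges with $df(\xi)=1$,
extending $x_1^{-1}\partial/\partial x_2$ near the $x_1$-axis and
$x_2^{-1}\partial/\partial x_1$ near the $x_2$-axis. Then~\eqref{eq:legs} is
continued by $p\mapsto(p_a,b\,\xi(p_a))\in M_t$, where $p_a$ is the image of $p$
under the time-$a$ flow of $\xi$. Call the lifted edges \emph{legs}. For real $t$
they lie in the zero section, on the level curve $f^{-1}(t)$.

Now let $t=\eta e^{-i\theta}$ with $0\le\theta\le\pi$. Let $G_\theta\subset M_t$
be the union of the legs and of the circles $K=\{zw=t,\ |z|=|w|\}$, one in each
chart. The legs over the half-axes $x_1>0$, $x_2>0$, $x_1<0$, $x_2<0$ start on
$K$ at
\[
\arg z=0,\quad-\theta,\quad-\pi,\quad-\pi-\theta,
\]
respectively. So for $0<\theta<\pi$ the graph $G_\theta$ is a copy of $G$. An arc
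of a roundabout has length $r\theta$ in the $z$-plane if it faces a positive
region, and $r(\pi-\theta)$ if it faces a negative one. We claim that
$G_{\pi/2}\subset M_{-i\eta}$ has the required properties.

\emph{Vanishing cycles.} As $\theta$ decreases from $\pi/2$ to $0$, the arcs
facing a positive inside region $R$ shrink to points. Its face cycle thus moves
through simple closed curves to the union of its legs at $t=\eta$, which is
$\lambda_R$. For negative $R$ the same happens as $\theta$ increases to $\pi$.
Finally, $K$ shrinks to the double point as $t$ moves radially to $0$.

\emph{Cyclic order.} Near $K$ we have $F=zw$, so $z$ is an oriented coordinate on
the fiber. At the vertex $z=r$ the leg points to the right, the arc facing the
negative region leaves upward, and the arc facing the positive region leaves
downward. Counterclockwise from the leg, the angles are $-,0,+$. The holomorphic
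maps $(z,w)\mapsto(w,z)$ and $(z,w)\mapsto(-z,-w)$ preserve $zw$ and the labels,
and together they carry this vertex to the other three. So the order is the same
at every trivalent vertex.

\emph{Regular neighborhood.} At each double point fix a bidisk
$B=\{|z|,|w|\le\rho\}$ in the interior of $N$ on which $\chi=1$. Since $\eta$ is
small, we may assume $r<\rho$. Let $M_t^\circ$ be $M_t$ without the interiors of
the bidisks. The surface $M_0^\circ$ is a band along $P$ with a round hole at
each passage through a double point. It collapses onto the rims of the holes and
the legs between them. For small $\eta$ the surfaces $M_t^\circ$, $t\in\Delta$,
form a trivial bundle in which rims and legs vary smoothly. Hence
$M_{-i\eta}^\circ$ collapses in the same way. Each remaining piece
$M_{-i\eta}\cap B$ is the annulus $\eta/\rho\le|z|\le\rho$, in which $K$ is a
concentric circle and the legs are radial. So $M_{-i\eta}$ collapses onto
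$G_{\pi/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $P$ has a double point. By Lemma~\ref{lem:shadow}, $\cX_P$ is an
LF-structure. By the two lemmas, there is an orientation-preserving
diffeomorphism $\Sigma\to M_{-i\eta}$ taking each $\partial D_k$, up to isotopy,
to the vanishing cycle of the same region or double point. Both lists run through
positive regions, double points and negative regions in this order, and the
cycles within each group are disjoint. Theorem~\ref{thm:kas} gives the
isomorphism.

Otherwise $P$ is an embedded arc or circle, and $P_2$ has no crossing, so
(i)--(v) are immediate. For an arc, both fibers are disks and there is no
vanishing cycle. For a circle, both are annuli, and the vanishing cycles are one
copy of the core for each inside region. Again Theorem~\ref{thm:kas} applies.
\end{proof}

\begin{remark}
The proof also shows how the fiber sits relative to the real surface $S$. Each
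face cycle of $G_{\pi/2}$ bounds the disk that it sweeps out in
Lemma~\ref{lem:divide}, capped by the part of $R$ inside $\lambda_R$ in cases (a)
and (c). The projection $TS\to S$ maps this disk homeomorphically onto the face.
For a double point, the disk is $\{w=-i\bar z,\ |z|\le r\}$. For a positive
region, the legs project to the levels $f=\eta\cos\theta$. The arcs
$\pm r(e^{-i\alpha},e^{-i\beta})$, with $\alpha,\beta\ge0$ and
$\alpha+\beta=\theta$, project to $\pm r(\cos\alpha,\cos\beta)$ and fill the gaps
next to the roundabouts. Negative regions are symmetric. Thus the disks together
form the graph of a continuous vector field over these faces, and scaling the
field moves them into $S$.
\end{remark}

\begin{example}
Let $P$ consist of two great circles on $S^2$. Then $G$ is the $1$-skeleton of a
cube, and $P_2$ is that of a cuboctahedron. The fiber has Euler characteristic
$8-12=-4$ and four boundary components, so it has genus one. The six faces of the
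cube give six vanishing cycles. These numbers agree with~\cite{Ozb18}. As an
independent check on the signs, the gleams add up to $8\cdot\frac12-6=-2$, the
Euler number of $T^*S^2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AC75} N.~A'Campo, \emph{Le groupe de monodromie du d\'eploiement des
singularit\'es isol\'ees de courbes planes I}, Math. Ann. \textbf{213} (1975),
1--32.

\bibitem{AC98} N.~A'Campo, \emph{Generic immersions of curves, knots, monodromy
and gordian number}, Publ. Math. IH\'ES \textbf{88} (1998), 151--169.

\bibitem{AC99} N.~A'Campo, \emph{Real deformations and complex topology of plane
curve singularities}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{8} (1999), 5--23.

\bibitem{AP25} N.~A'Campo and P.~Portilla Cuadrado, \emph{Plane curve
singularities via divides}, arXiv:2503.10424.

\bibitem{Cas20} R.~Casals, \emph{Lagrangian skeleta and plane curve
singularities}, arXiv:2009.06737.

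\bibitem{DO21} P.~Dehornoy and B.~\"Ozba\u{g}c\i, \emph{Complex vs convex Morse
functions and geodesic open books}, arXiv:2105.04814.

\bibitem{FPST22} S.~Fomin, P.~Pylyavskyy, E.~Shustin and D.~Thurston,
\emph{Morsifications and mutations}, J. London Math. Soc. (2) \textbf{105}
(2022), 2478--2554.

\bibitem{Fur25} R.~Furutani, \emph{Divides with cusps, shadows, and transvergent
diagrams}, arXiv:2503.02385.

\bibitem{GS99} R.~E.~Gompf and A.~I.~Stipsicz, \emph{$4$-manifolds and Kirby
calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{GK13} A.~B.~Goncharov and R.~Kenyon, \emph{Dimers and cluster integrable
systems}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 747--813.

\bibitem{GZ74} S.~M.~Gusein-Zade, \emph{Intersection matrices for certain
singularities of functions of two variables}, Funct. Anal. Appl. \textbf{8}
(1974), 10--13.

\bibitem{Ish04} M.~Ishikawa, \emph{Tangent circle bundles admit positive open
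book decompositions along arbitrary links}, Topology \textbf{43} (2004),
215--232.

\bibitem{IKN21} M.~Ishikawa, Y.~Koda and H.~Naoe, \emph{Presentation of the
fundamental groups of complements of shadows}, arXiv:2110.02431.

\bibitem{IN18} M.~Ishikawa and H.~Naoe, \emph{Milnor fibration, A'Campo's divide
and Turaev's shadow}, arXiv:1807.01419.

\bibitem{Kas80} A.~Kas, \emph{On the handlebody decomposition associated to a
Lefschetz fibration}, Pacific J. Math. \textbf{89} (1980), 89--104.

\bibitem{Ozb18} B.~\"Ozba\u{g}c\i, \emph{Genus one Lefschetz fibrations on disk
cotangent bundles of surfaces}, arXiv:1803.01649.

\bibitem{Tur94} V.~G.~Turaev, \emph{Quantum invariants of knots and
$3$-manifolds}, de Gruyter Stud. Math. 18, de Gruyter, 1994.

\end{thebibliography}

\end{document}
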